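# A short proof of uniform regularity for the free surface Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masmoudi and Rousset proved that the free surface Navier–Stokes equations can be solved, with uniform conormal bounds, on a time interval independent of the viscosity. We prove their theorem under the same hypotheses, obtaining the uniform bounds from integration by parts and the maximum principle. One explicit barrier replaces both their Green function analysis and their paradifferential symmetrizer. It also improves their $L^4$ bound in time to $L^r$ for every finite $r$.

## 1. The theorem and what is new

Let $\mathcal S=\mathbb R^2_y\times(-\infty,0)_z$, $\nabla=(\nabla_y,\partial_z)$ and $f^b=f|_{z=0}$. Fix $g,A>0$ and an even $\chi\in C_c^\infty(\mathbb R^2)$ equal to $1$ on the unit ball. Put $\widehat{Ef}(\xi,z)=\chi(z\xi)\hat f(\xi)$. As in [MR], the fluid domain $\{x_3<h(t,y)\}$ is parametrized by $(y,z)\mapsto(y,\varphi)$, where
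$$\eta=Eh,\quad \varphi=Az+\eta,\quad J=\partial_z\varphi,\quad N=(-\nabla_y\eta,1),\quad n=N/|N|.$$
The Eulerian derivatives become the commuting operators $D_3=J^{-1}\partial_z$ and $D_j=\partial_j-\partial_j\eta\,D_3$ for $j=0,1,2$, with $\partial_0=\partial_t$. Write
$$D=(D_1,D_2,D_3),\quad \Delta=D\cdot D,\quad Sv=\tfrac12(Dv+Dv^T),\quad \mathcal D=D_0+v\cdot D,\quad L=\mathcal D-\varepsilon\Delta .$$
The system is
$$Lv+Dq=0,\quad D\cdot v=0\ \text{ in }\mathcal S;\qquad \partial_th=v\cdot N,\quad (q-gh)N=2\varepsilon Sv\,N\ \text{ on }z=0. \tag{1}$$
Solutions are understood to have $\inf J>0$ and $\nabla q\in L^2$. Split $q=q^E+q^{NS}$, where $\Delta q^E=-D\cdot(v\cdot Dv)$, $(q^E)^b=gh$ and $\nabla q^E\in L^2$. The Taylor coefficient is $a=g-(D_3q^E)^b$.

Let $\lambda=z/(1-z)$ and $Z=(\partial_1,\partial_2,\lambda\partial_z)$. The norms $\|f\|_k$ and $\|f\|_{k,\infty}$ measure $Z^\alpha f$, $|\alpha|\le k$, in $L^2(\mathcal S)$ and $L^\infty(\mathcal S)$, and $\|f\|=\|f\|_0$. The norms of $H^s(\mathbb R^2)$ and $W^{k,\infty}(\mathbb R^2)$ are $|\cdot|_s$ and $|\cdot|_{k,\infty}$.

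**Theorem.** *Let $m\ge6$ and $\varepsilon\in(0,1]$. Suppose that the data, which may depend on $\varepsilon$, satisfy*
$$|h_0|_m+\sqrt\varepsilon|h_0|_{m+1/2}+\|v_0\|_m+\|\partial_zv_0\|_{m-1}+\|\partial_zv_0\|_{1,\infty}+\sqrt\varepsilon\|\partial_z^2v_0\|_\infty\le R_0,$$
*together with $J\ge1$, $D\cdot v_0=0$, $a\ge c_0>0$ and $(N\times Sv_0N)^b=0$. There are $T,C>0$, depending only on $R_0,c_0,m,g,A,\chi$, such that (1) has a unique solution on $[0,T]$ with*
$$\sup_{[0,T]}\Big(|h|_m+\sqrt\varepsilon|h|_{m+1/2}+\|v\|_m+\|\partial_zv\|_{m-2}+\|\partial_zv\|_{1,\infty}+\sqrt\varepsilon\|\partial_z^2v\|_\infty\Big)\le C,$$
$$\int_0^T\Big(\|\partial_zv\|_{m-1}^4+\varepsilon\|\nabla v\|_m^2+\varepsilon\|\nabla\partial_zv\|_{m-2}^2\Big)dt\le C.$$
*Moreover $\int_0^T\|\partial_zv\|_{m-1}^r\,dt\le C_r$ for every $r<\infty$, uniformly in $\varepsilon$.*

**Corollary.** *If the data converge in $L^2$ as $\varepsilon\to0$, then $(v,h)$ converges in $(L^2\cap L^\infty)\times(L^2\cap W^{1,\infty})$, uniformly on $[0,T]$. The limit is the unique solution of (1) with $\varepsilon=0$ for which the supremum above is finite.*

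### Earlier proofs

Apart from the range $r>4$, these are Theorems 1.1 and 1.2 of Masmoudi and Rousset [MR]. The later work known to us follows their scheme [EL, Wu, WX, MWX]. In particular, Wang–Xin [WX] and Mei–Wang–Xin [MWX] obtain the $L^4$ bound by invoking the microlocal Theorem 10.6 of [MR]. Aydın and Kukavica [AK] avoid the bound on $\|\partial_zv\|_{1,\infty}$, but for a fixed flat wall with Navier conditions.

### What is new

| Bound | In [MR] | Here |
|---|---|---|
| $\Vert\partial_zv\Vert_{1,\infty}$ and $\sqrt\varepsilon\Vert\partial_z^2v\Vert_\infty$ | Geodesic coordinates, Fokker–Planck and heat kernels | A barrier and one pointwise inequality (Steps 2, 3) |
| $\Vert\partial_zv\Vert_{m-1}\in L^4_t$ | Vorticity splitting, Lagrangian coordinates, a microlocal symmetrizer, paradifferential calculus | One energy identity, weighted by the same barrier run backwards (Step 6) |
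| $\sqrt\varepsilon\Vert\nabla^2v\Vert_{1,\infty}\in L^1_t$ | Needed for the symmetrizer | Not needed |

The uniform estimate occupies Sections 2 and 3, and never changes coordinates. Section 4 constructs solutions at fixed viscosity, a step that [MR] largely refers to the literature. Section 5 proves uniqueness and the Corollary.

No result of [MR] is used, but we keep several of its ideas: the pressure splitting, the energy built on Alinhac's good unknown [Al], the tangential stress and the vorticity as unknowns, and the cancellation in Step 5. Step 3 is a form of Bernstein's classical method, and Step 6 is a form of duality. Comparing solutions on the intersection of their domains comes from [IPTT].

## 2. Calculus

In this section $C$ depends on $A$, $\chi$, the number of derivatives, and bounds for $|h|_{4,\infty}$ and $1/J$. A *coefficient* is a smooth function of $(\lambda,\nabla\eta)$ on $\{J>0\}$; note that $\lambda'=(1+\lambda)^2$. We write $cf$ for any finite sum of coefficients times components of $f$. On the boundary $J=A$.

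Put $\langle f,f'\rangle=\int_{\mathcal S}f\cdot f'\,J$ and $Pv=(Jv_y,v\cdot N)$. Then $J\,D\cdot v=\nabla\cdot Pv$, so Green's formula holds for $D$ with boundary element $N\,dy$. For solutions of (1), $\frac d{dt}\langle f,1\rangle=\langle\mathcal Df,1\rangle$.

### Standard inequalities

We use the following, often without comment. Plancherel's theorem, Young's inequality and the fundamental theorem of calculus in $z$ give
$$\|\nabla Ef\|_{H^k}\le C|f|_{k+1/2},\qquad \|Ef\|_{W^{k,\infty}}\le C|f|_{k,\infty},$$
$$|f^b|^2_{(i+j)/2}\le C\|\partial_zf\|_i\|f\|_j,\qquad \|f\|_\infty^2\le C\|\partial_zf\|_i\|f\|_j\ \text{ if } i+j\ge3. \tag{2}$$
The Gagliardo–Nirenberg–Moser inequality [G] is
$$\Big\|\prod_iZ^{\beta_i}f_i\Big\|\le C\sum_i\|f_i\|_k\prod_{j\ne i}\|f_j\|_\infty,\qquad \sum|\beta_i|\le k. \tag{3}$$
If no single factor has order $k$, the right side may be replaced by
$$C\sum_i\|f_i\|_{k-1}\prod_{j\ne i}\|f_j\|_{1,\infty}. \tag{4}$$
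Indeed, when the total order is $k$, two factors are differentiated, and we apply (3) at order $k-2$ to their first derivatives. An undifferentiated factor can always be left in $L^\infty$. The same inequalities hold on $\mathbb R^2$, where also $|c(\nabla h)f|_s\le C(|f|_s+|h|_{s+1}|f|_\infty)$ for $s\ge0$.

The Kato–Ponce commutator estimate [KP], applied to $\partial_th+v_y^b\cdot\nabla h=v_3^b$, gives
$$\tfrac d{dt}|h|_s\le C\big(|\nabla v^b|_\infty|h|_s+|v^b|_s\big),\qquad s\ge1. \tag{5}$$
We also use:

- Hardy's inequality $\|f/z\|\le2\|\partial_zf\|$ when $f^b=0$.
- Korn's inequality $\|\nabla u\|\le C(\|Su\|+\|u\|)$ below a Lipschitz graph [N].
- The maximum principle for bounded subsolutions of $L$ on the half-space.

### Vorticity and tangential stress

Let $D\cdot v=0$, and set
$$\omega=D\times v,\qquad \zeta=2|N|^{-2}N\times(Sv\,N).$$
With $\bar\nabla=(\partial_1,\partial_2,0)$ we have $D=\bar\nabla+ND_3$. Hence
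$$N\cdot D_3v=-\bar\nabla\cdot v,\qquad N\times D_3v=\omega-\bar\nabla\times v,\qquad 2Sv\,N=|N|^2D_3v+c\nabla_yv.$$
It follows that
$$\zeta=\omega+c\nabla_yv,\qquad \nabla v=c\,\omega+c\nabla_yv=c\,\zeta+c\nabla_yv. \tag{6}$$
For $\varepsilon>0$ the stress condition gives $\zeta^b=0$, and therefore
$$(\nabla v)^b=c\,\nabla_yv^b. \tag{7}$$

### The Dirichlet problem

**Lemma 1.** *If $\Delta p=D\cdot F$ and $\nabla p\in L^2$, then*
$$\|\nabla p\|_k\le C\big(\|F\|_k+|p^b|_{k+1/2}\big)+C|h|_{k+1/2}\big(\|F\|_\infty+\|\nabla p\|_\infty\big).$$
*The last term can be omitted if $C$ may depend on $|h|_{k+1,\infty}$, in particular if $k\le3$.*

*Proof.* The field $G=P(Dp-F)$ satisfies $\nabla\cdot G=0$, and $PD=\mathbf a\nabla$ with a positive definite coefficient matrix $\mathbf a$. Put $\hat Z=(Z_1,Z_2,Z_3+\lambda')$. Since $\hat Z_3\partial_z=\partial_zZ_3$, the field $G^\alpha=(\hat Z^\alpha G_y,Z^\alpha G_3)$ is also divergence free. It is therefore orthogonal to $\nabla Z^\alpha(p-Ep^b)$. For $|\alpha|=k$, (3) gives
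$$\|G^\alpha-\mathbf a\nabla Z^\alpha p\|\le C\big(\|\nabla p\|_{k-1}+\|F\|_k+|h|_{k+1/2}(\|F\|_\infty+\|\nabla p\|_\infty)\big).$$
The last term is unnecessary if the coefficients are estimated in $L^\infty$. Induction on $k$ finishes the proof. Difference quotients along the flows of the $Z_i$ justify the differentiation. ∎

Second normal derivatives are read off from
$$\partial_z^2p=c\,\Delta p+c\,\nabla_y\nabla p+c\,\nabla^2\eta\,\nabla p. \tag{8}$$

### The good unknown

Fix $1\le|\alpha|\le k$ and put $\Gamma f=Z^\alpha f-Z^\alpha\eta\,D_3f$ and $\mathcal C_j=[\Gamma,D_j]$. Take Lie derivatives of the identity
$$df=D_0f\,dt+D_1f\,dy_1+D_2f\,dy_2+D_3f\,d\varphi.$$
They commute with $d$ and annihilate $dt,dy_1,dy_2$. Leibniz's rule thus gives the exact formula
$$\mathcal C_jf=-\sum_{0<\beta<\alpha}\binom\alpha\beta D_jZ^\beta\varphi\;Z^{\alpha-\beta}D_3f-D_jZ^\alpha(Az)\,D_3f,\qquad 0\le j\le3. \tag{9}$$

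**Lemma 2.** *For $j=1,2,3$,*
$$\|\mathcal C_jf\|\le C\big(\|\nabla f\|_{k-1}+|h|_{k-1/2}\|\nabla f\|_{1,\infty}\big).$$
*Suppose $D\cdot v=0$ and $\zeta^b=0$. Put $\sigma=2(Sv-(Sv\,n\cdot n)I)^b$ and*
$$B_k=\|\nabla v\|_{k-1}+|v^b|_k+|h|_{k+1/2}\|\nabla v\|_{1,\infty}.$$
*Then $|\langle\mathcal C_jSv,w\rangle|\le CB_k\|w\|_{H^1}$. If $\alpha_3=0$, then also $|(Z^\alpha\sigma)N^b|_{-1/2}\le CB_k$.*

*Proof.* By (9), $\mathcal C_jf$ is a sum of products $c\prod_iZ^{\beta_i}\nabla\eta\cdot\partial_zZ^\gamma f$ of total conormal order at most $k$, in which no factor has order $k$. So (4) gives the first bound.

For the second, integrate this $\partial_z$ by parts. The interior terms are $w$ or $\partial_zw$ times products of the same kind in $\nabla\eta$, $\partial_z\nabla\eta$ and $Sv$. The boundary term is $w^b$ times such a product in $\nabla h$ and $(Sv)^b$. By (4) and (7), all these products are $O(B_k)$ in $L^2$.

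For the third, apply $Z^\alpha$ to $\sigma N^b=0$. The intermediate Leibniz terms are covered by (4). The remaining term satisfies $|\sigma Z^\alpha N^b|_{-1/2}\le C|\sigma|_{1,\infty}|h|_{k+1/2}$. ∎

### The pressure

Set
$$Q=|h|_m+\sqrt\varepsilon|h|_{m+1/2}+\|v\|_m+\|\nabla v\|_{m-2}+\|\nabla v\|_{1,\infty}+\sqrt\varepsilon\|\nabla^2v\|_\infty,$$
$$Y=1+\|\nabla v\|_{m-1},\qquad \Sigma=1+\sqrt\varepsilon\big(\|\nabla v\|_m+\|\nabla^2v\|_{m-2}\big),\qquad R=Y^2+\Sigma.$$
By (2), the two displayed bounds in the Theorem amount to a bound on
$$\mathcal N(T)=\sup_{[0,T]}Q+\|R\|_{L^2(0,T)}.$$

**Lemma 3.** *Consider a solution with $\varepsilon\in[0,1]$, $Q+1/J\le M$ and $\Sigma\in L^2_t$. With $\Lambda=\Lambda(M)$,*
$$|v^b|_{m-1}+|\partial_th|_{m-1}+\|v\|_{2,\infty}+\|\partial_tv\|_\infty\le\Lambda,$$
$$\|\nabla q^E\|_3+\|\nabla^2q^E\|_2+\|\nabla q^E\|_{W^{1,\infty}}\le\Lambda,\qquad |\partial_ta|_\infty\le\Lambda\Sigma.$$
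*The same three norms of $q^{NS}$ are at most $\varepsilon\Lambda$.*

*Proof.* The first three quantities are bounded by (2) and the kinematic condition. We have $\Delta q^E=-D_iv_jD_jv_i$ and $\Delta q^{NS}=0$, and (7) gives $(q^{NS})^b=\varepsilon c\nabla v^b$. To bound the pressures, apply in turn Lemma 1 with $k=3$, then (8), (2), and (8) again. The equation now gives $\|D_0v\|_\infty+\|\partial_tv\|_\infty\le\Lambda$ and $\|D_0v\|_2\le\Lambda\Sigma$.

Differentiate the Dirichlet problem for $q^E$ in time. The function $p=D_0q^E$ has $\nabla p\in L^2$ and satisfies
$$\Delta p=D\cdot F,\qquad F=-2(D_0v\cdot D)v,\qquad p^b=a\,\partial_th.$$
Here $\|F\|_2\le\Lambda\Sigma$ and $\|F\|_\infty+|p^b|_{5/2}\le\Lambda$, so $\|\nabla p\|_2\le\Lambda\Sigma$. The field $G=P(Dp-F)$ has $\partial_zG_3=-\nabla_y\cdot G_y$. Hence (2) bounds both $G_3$ and $\nabla_yp$ in $L^\infty$ by $\Lambda\Sigma$. This bounds $D_3p$, and $\partial_tD_3q^E=D_3p+\partial_t\eta\,D_3^2q^E$. ∎

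## 3. The uniform estimate

Let $\mathbb E=H^1(0,T;L^2)\cap L^2(0,T;H^2)$, which embeds in $C([0,T];H^1)$. Call a solution *conormally smooth* if $h\in C^1([0,T];H^s)$ for all $s$ and $Z^\alpha v\in\mathbb E$ for all $\alpha$. Call it *regular* if, in addition, $\nabla v\in\mathbb E$ and $\nabla^2v$ is bounded and uniformly continuous on $[0,T]\times\mathcal S$. Regularity justifies the computations below and makes $\mathcal N$ continuous.

**Proposition 4.** *There is $K_*=K_*(R_0,c_0,m,g,A,\chi)$ with the following property. For every $M$ there is $T_M\in(0,1]$, independent of $\varepsilon$, such that any regular solution on $[0,T]$, $T\le T_M$, with data as in the Theorem satisfies*
$$\mathcal N(T)\le M,\ \ J\ge\tfrac12\quad\Longrightarrow\quad \mathcal N(T)\le K_*,\ \ J\ge\tfrac34,\ \ a\ge\tfrac{c_0}2,\ \ \|Y\|_{L^r(0,T)}\le K_r\ \ (r<\infty).$$

In the proof, $K$ denotes constants with the same dependence as $K_*$, while $\Lambda$ may also depend on $M$. Initially $Q+Y\le K$. We choose $T_M$ so small that each of the finitely many quantities $\Lambda T^{1/4}$ below is as small as needed. Since
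$$\int_0^T\Lambda R^{3/2}\,dt\le\Lambda T^{1/4}, \tag{10}$$
every error of size $\Lambda R^{3/2}$ is negligible. This includes $\Lambda RY$.

### Step 1. Low norms

By (2),
$$\sqrt\varepsilon|v^b|_m^2+\sqrt\varepsilon|v^b|_{m+1/2}\le\Lambda\Sigma.$$
So $q^b=gh+\varepsilon c\nabla v^b$ satisfies $|q^b|_{m-1/2}\le\Lambda\Sigma$. Also $\|v\cdot Dv\|_{m-1}\le\Lambda Y$. Lemmas 1 and 3, (8) and the equation give
$$\|\nabla q\|_{m-1}+\|\nabla^2q\|_{m-2}+\|\partial_tv\|_{m-2}\le\Lambda R. \tag{11}$$
Integrating in time and interpolating, we obtain
$$|h-h_0|_{m-1/2}+|a-a(0)|_\infty\le\Lambda T^{1/2},$$
$$\|v-v_0\|_{2,\infty}^2\le C\|\partial_z(v-v_0)\|_3\|v-v_0\|_4\le\Lambda T^{1/2}.$$
By (5), $\frac d{dt}\sqrt\varepsilon|h|_{m+1/2}\le\Lambda\Sigma$. Therefore
$$J\ge\tfrac34,\qquad \tfrac{c_0}2\le a\le K,\qquad |h|_{m-1/2}+|h|_{4,\infty}+\sqrt\varepsilon|h|_{m+1/2}+\|v\|_{2,\infty}\le K. \tag{12}$$
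From now on the constants of Section 2 are of type $K$.

Differentiating (1) gives $LD_jv=-D_jDq-(D_jv\cdot D)v$. Writing $\zeta=c\,Dv$, we get
$$L\omega=\omega\cdot Dv,\qquad L\zeta=c\,LDv+(Lc)\,Dv-2\varepsilon\,D_jc\,D_jDv. \tag{13}$$
The highest derivatives in $Lc$ are $\nabla\partial_t\eta$, $\nabla^2\eta$ and $\varepsilon\nabla^3\eta$. Hence Lemma 3 and (11) yield
$$\|L\zeta\|_\infty\le\Lambda,\qquad \|L\zeta\|_{m-2}+\|L\omega\|_{m-1}\le\Lambda R. \tag{14}$$
Since $\zeta^b=0$, the maximum principle gives $\|\zeta\|_\infty\le K+\Lambda T$. By (6), $\|\nabla v\|_\infty\le K$.

Finally, write
$$\mathcal D=\partial_t+v_y\cdot\nabla_y+W\partial_z,\qquad W=U/J,\qquad U=v\cdot N-\partial_t\eta.$$
The kinematic condition says that $U^b=0$. The bounds already obtained therefore give
$$|W|\le K|\lambda|,\qquad |\partial_zW|\le K,\qquad |\nabla_yW|\le\Lambda|\lambda|. \tag{15}$$

### Step 2. The barrier

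For $0<\tau\le2$ let
$$\Theta(\tau,z)=\psi\Big(\frac{|z|}{\sqrt{\varepsilon\tau}}\Big),\qquad \psi(s)=\frac{\int_0^se^{-\kappa(x+x^2)}dx}{\int_0^\infty e^{-\kappa(x+x^2)}dx}.$$
Then $\psi''=-\kappa(1+2s)\psi'$. The coordinate function $z$ satisfies $|Dz|^2=|N|^2/J^2\ge1/K$ and $|\Delta z|\le K$. With $s=|z|/\sqrt{\varepsilon\tau}$, (15) gives
$$\partial_\tau\Theta-|W\partial_z\Theta|-\varepsilon\Delta\Theta\ \ge\ \frac{\psi'(s)}\tau\Big(\frac{\kappa(1+2s)}K-\frac s2-K\tau s-K\sqrt{\varepsilon\tau}\Big)\ \ge\ 0, \tag{16}$$
once $\kappa$ is a large constant of type $K$. Here $W$ and $\Delta$ may be evaluated at any time in $[0,T]$, independently of $\tau$. Furthermore,
$$0\le\Theta\le1,\qquad \Theta(\tau,0)=0,\qquad \Theta(0^+,z)=1\ \ (z<0),\qquad |\partial_z\Theta|\le\frac K{\sqrt{\varepsilon\tau}}. \tag{17}$$

### Step 3. The pointwise bounds

The compatibility condition and $\sqrt\varepsilon\|\nabla^2v_0\|_\infty\le K$ give
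$$|\zeta(0)|\le K\min(1,|z|/\sqrt\varepsilon)\le K\Theta(1,z).$$
By (16), $L\Theta(1+t,z)\ge0$. Also $L\int_0^t\Theta\,d\tau\ge1$, because $\partial_t\int_0^t\Theta\,d\tau=1+\int_0^t\partial_\tau\Theta\,d\tau$. So (14) and the maximum principle give
$$|\zeta|\le K\Theta(1+t,z)+\Lambda\int_0^t\Theta(\tau,z)\,d\tau .$$
Both sides vanish at $z=0$. Hence
$$\sqrt\varepsilon\,|(\partial_z\zeta)^b|\le K+\Lambda\sqrt T\le K. \tag{18}$$

Now put
$$X=(\partial_1,\partial_2,\rho\,\partial_z),\qquad \rho=|\lambda|+\sqrt\varepsilon.$$
The quantity $|Xf|$ is comparable to $|Zf|+\sqrt\varepsilon|\partial_zf|$, so it captures both norms that we need.

On the boundary $|X\omega|\le K$. Indeed, (7) and (12) bound $(\nabla_y\nabla v)^b$, and then (6) and (18) bound $\sqrt\varepsilon(\partial_z\omega)^b$.

In the interior, (15) gives $|[X,\mathcal D]f|\le\Lambda|Xf|$. Since $\rho\ge\sqrt\varepsilon$ and
$$\nabla\partial_zf=\rho^{-1}\nabla X_3f-\rho^{-2}(\nabla\rho)X_3f,$$
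we also have
$$|[X,\varepsilon\Delta]f|\le K\varepsilon(|\nabla^2f|+|\nabla f|)\le K\big(\sqrt\varepsilon|DXf|+|Xf|\big).$$
Moreover $|X\omega|+|X(\omega\cdot Dv)|\le\Lambda$ because $Q\le M$. Thus $|LX\omega|\le\Lambda+K\sqrt\varepsilon|DX\omega|$, and
$$L|X\omega|^2=2X\omega\cdot LX\omega-2\varepsilon|DX\omega|^2\le\Lambda .$$
The maximum principle gives $|X\omega|^2\le K+\Lambda T$. Applying first $Z$ and then $\sqrt\varepsilon\partial_z$ to (6), we conclude that
$$\|\nabla v\|_{1,\infty}+\sqrt\varepsilon\|\nabla^2v\|_\infty\le K. \tag{19}$$

### Step 4. The conormal energy

Let $1\le|\alpha|\le m$, $V=\Gamma v$ and $H=(Z^\alpha\eta)^b$. By (12) and (19),
$$\|V-Z^\alpha v\|+\sqrt\varepsilon\|\nabla(V-Z^\alpha v)\|\le K. \tag{20}$$
In particular $\|V\|\le\Lambda$ and $\sqrt\varepsilon\|V\|_{H^1}\le\Lambda R$. Also $\sqrt\varepsilon B_m\le\Lambda R^{1/2}$. So $\varepsilon B_m\|V\|_{H^1}$ is negligible.

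Write the equation as $\mathcal Dv=D\cdot\mathbb T$ with $\mathbb T=2\varepsilon Sv-qI$, and apply $\Gamma$. On the left,
$$\Gamma\mathcal Dv-\mathcal DV=\mathcal C_0v+v_j\mathcal C_jv+[Z^\alpha,v_j]D_jv-Z^\alpha\eta\,D_3v_j\,D_jv,$$
which is $O(\Lambda Y)$ in $L^2$. For $\mathcal C_0v$, use (9) and $\|\partial_t\eta\|_{1,\infty}+\|Z\partial_t\eta\|_{m-2}\le\Lambda$.

Pair with $V$ and use Green's formula. By Lemma 2 and (11), the other commutator terms are negligible:

- $\varepsilon\langle\mathcal C_jSv,V\rangle$ and $\varepsilon\langle\Gamma Sv-SV,DV\rangle$ are $O(\varepsilon B_m\|V\|_{H^1})$.
- $\langle\mathcal C_jq,V_j\rangle$ is $O(\Lambda R)$.
- $\langle\Gamma q,D\cdot V\rangle=-\langle\Gamma q,\mathcal C_jv_j\rangle$ is $O(\Lambda RY)$.

Therefore
$$\tfrac12\tfrac d{dt}\langle V,V\rangle+2\varepsilon\langle SV,SV\rangle=\int_{z=0}(\Gamma\mathbb T)N\cdot V\,dy+O(\Lambda R^{3/2}).$$
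If $\alpha_3>0$, then $V^b=0$ and $H=0$. Otherwise $\mathbb T^b=\varepsilon\sigma-ghI$ gives, on $z=0$,
$$(\Gamma\mathbb T)N=-aHN+\varepsilon(Z^\alpha\sigma)N-H\big(2\varepsilon D_3Sv-D_3q^{NS}I\big)N.$$
The second term is negligible by Lemma 2. The last bracket is $O(\Lambda\sqrt\varepsilon)$ pointwise, so the third term contributes at most $\Lambda\sqrt\varepsilon\|V\|_{H^1}$.

For the first term, differentiate the kinematic condition. By (4) and $|v^b|_{m-1}\le\Lambda$,
$$(V\cdot N)^b=\partial_tH+v_y^b\cdot\nabla H+O_{L^2}(\Lambda).$$
Since $|\partial_ta|+|\nabla a|\le\Lambda R$, we arrive at
$$\frac d{dt}\Big(\langle V,V\rangle+\int aH^2dy\Big)+4\varepsilon\langle SV,SV\rangle\le\Lambda R^{3/2}.$$
The undifferentiated norms $\|v\|$ and $|h|_0$ are controlled by (11) and (12). So (10), Korn's inequality and (20) give
$$\sup_{[0,T]}\big(\|v\|_m+|h|_m\big)+\varepsilon\int_0^T\|\nabla v\|_m^2\,dt\le K. \tag{21}$$

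### Step 5. Commuting $Z^\alpha$ with $L$

Let $f=\zeta$ and $k=|\alpha|\le m-2$, or $f=\omega$ and $k=|\alpha|\le m-1$. We claim that
$$LZ^\alpha f=F+\sqrt\varepsilon\,D\cdot G,\qquad \|F\|\le\Lambda R,\qquad \|G\|\le K\big(1+\sqrt\varepsilon\|\nabla f\|_{k-1}\big), \tag{22}$$
with $G=0$ if $k=0$. The term $Z^\alpha Lf$ is covered by (14), so only the commutators remain.

*Diffusion.* Write $\Delta f=\nabla\cdot(c\nabla f)+c\nabla^2\eta\,\nabla f$. By (3), $[Z^\alpha,\Delta]f=D\cdot G'+F'$ with
$$\|G'\|\le K\big(\|\nabla f\|_{k-1}+|h|_{k+1/2}\|\nabla f\|_\infty\big),$$
$$\|F'\|\le K\big(\|\nabla f\|_{k-1}+|h|_{k+3/2}\|\nabla f\|_\infty\big).$$
Multiply by $\varepsilon$ and use (12) and (19).

*Transport.* Write $\mathcal D=\partial_t+\mathbf b\cdot Z$, where $\mathbf b=(v_y,W/\lambda)$. By (3),
$$\|[Z^\alpha,\mathcal D]f\|\le K\big(\|Z\mathbf b\|_\infty\|f\|_k+\|Z\mathbf b\|_{m-2}\|Zf\|_\infty\big).$$
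We have $W/\lambda=(U/z-U)/J$ and
$$\|U\|_{1,\infty}+\|\partial_zU\|_{1,\infty}+\|\nabla U\|_{m-2}\le\Lambda.$$
Also $Z_3(U/z)=(Z_3U)/z-(1+\lambda)U/z$. Thus $\|Z\mathbf b\|_\infty\le\Lambda$, and it suffices to prove
$$\|z^{-1}Z^\gamma U\|\le\Lambda Y\qquad\text{for }|\gamma|\le m-1.$$
This is immediate if $\gamma_3>0$, and it is Hardy's inequality if $|\gamma|\le m-2$.

In the remaining case put $\ell=\nabla Z^\gamma h$ and $U_1=Z^\gamma v_3-[Z^\gamma,v_y]\cdot\nabla_y\eta$. Then $|\ell|_0\le K$ and $\|U_1\|_{H^1}\le\Lambda Y$. Since $\partial_t\eta=E(v\cdot N)^b$,
$$Z^\gamma U=(U_1-EU_1^b)-\big(v_y\cdot E\ell-E(v_y^b\cdot\ell)\big).$$
Hardy's inequality handles the first bracket. In the second, $E$ is convolution with a Schwartz kernel at scale $|z|$, and
$$|v(y,z)-v(y',0)|\le K\min(1,|z|+|y-y'|).$$
So the $L^2_y$ norm of that bracket is at most $K\min(1,|z|)$. After division by $z$, this is square integrable in $z$. This proves (22).

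### Step 6. The normal derivative

*Order $m-2$.* Test (22) for $\zeta$ with $Z^\alpha\zeta$, which vanishes on the boundary:
$$\tfrac d{dt}\langle Z^\alpha\zeta,Z^\alpha\zeta\rangle+\varepsilon\langle DZ^\alpha\zeta,DZ^\alpha\zeta\rangle\le\Lambda R+K\varepsilon\|\nabla\zeta\|^2_{|\alpha|-1}.$$
Induction on $|\alpha|$ gives $\|\zeta\|_{m-2}^2+\varepsilon\int_0^T\|\nabla\zeta\|_{m-2}^2\le K$. With (6), (12), (19) and (21), this proves
$$\sup_{[0,T]}Q+\|\Sigma\|_{L^2(0,T)}\le K. \tag{23}$$

*Order $m-1$.* Let $w=Z^\alpha\omega$ with $|\alpha|\le m-1$. By (23), (6), (7) and (2),
$$\|w\|\le KY,\qquad Y\le K(1+\|\omega\|_{m-1}),\qquad \|G\|+\sqrt\varepsilon|w^b|_0^2\le K\Sigma.$$
Fix $t\le T$. For $0\le s<t$ use the weight $\theta(s,z)=\Theta(t-s,z)$. It vanishes on the boundary, and (16) gives $\mathcal D\theta+\varepsilon\Delta\theta\le0$. Testing (22) with $2\theta w$, we get
$$\begin{aligned}\frac d{ds}\langle\theta w,w\rangle+2\varepsilon\langle\theta Dw,Dw\rangle={}&\langle\mathcal D\theta+\varepsilon\Delta\theta,|w|^2\rangle-\varepsilon\int_{z=0}(N\cdot D\theta)|w|^2dy\\&+2\langle\theta F,w\rangle-2\sqrt\varepsilon\,\langle G,\theta Dw+w\otimes D\theta\rangle .\end{aligned}$$
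Drop the first term on the right and absorb the term with $\theta Dw$. By (17), $\sqrt\varepsilon|D\theta|\le K(t-s)^{-1/2}$. Hence
$$\frac d{ds}\langle\theta w,w\rangle\le\Lambda RY+K\Sigma^2+\frac{K\,\Sigma Y}{\sqrt{t-s}}.$$
Integrate over $(0,t)$, using $\theta\to1$ as $s\to t$, and sum over $\alpha$. By (10) and (23),
$$Y(t)^2\le K+K\int_0^t\frac{\Sigma(s)Y(s)}{\sqrt{t-s}}\,ds. \tag{24}$$

Let $2\le r<\infty$ and $1/\nu=1/2+1/r$. Then $\nu<2$, so $s^{-1/2}\in L^\nu(0,1)$. Young's inequality $L^\nu*L^\nu\subset L^{r/2}$ gives
$$\|Y\|_{L^r}^2\le K+K_r\|\Sigma\|_{L^2}\|Y\|_{L^r}.$$
Thus $\|Y\|_{L^r}\le K_r$. The case $r=4$ and (23) give $\mathcal N(T)\le K_*$. Proposition 4 is proved. ∎

## 4. Existence

Here $\varepsilon>0$ is fixed, and $H^\infty=\bigcap_sH^s$. We use two classical linear regularity results.

**(S)** Let $\Omega$ lie below the graph of an $H^\infty$ function, and let $F\in L^2$. Suppose $u\in H^1$ is divergence free and $2\int Su:S\psi=\int F\cdot\psi$ for all divergence free $\psi\in H^1(\Omega)$. Then there is $p$ with $-\Delta u+\nabla p=F$, $(2Su-pI)n=0$ and
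$$\|u\|_{H^2}+\|\nabla p\|\le C(\|F\|+\|u\|_{H^1}).$$
This is the local estimate for the Stokes traction problem [ADN; BF, Ch. IV], summed over unit cubes.

**(P)** Consider a uniformly parabolic operator on $(0,T)\times\mathcal S$ with Lipschitz leading coefficients and bounded coefficients. If the source is in $L^2\cap L^r$, $2\le r<\infty$, and the initial value is in $H^\infty\cap H_0^1$, then the solution of the Dirichlet problem lies in $W^{2,1}_r$ [LSU, Ch. IV, §9].

**Lemma 5.** *Prescribe $h\in W^{1,\infty}(0,T;H^s)$ for all $s$, with $\inf J>0$. Suppose $D\cdot v_0=0$, and $Z^\alpha v_0\in H^1$, $Z^\alpha f\in L^2L^2$ for all $\alpha$. Then*
$$D_0v-\varepsilon\Delta v+Dp=f,\quad D\cdot v=0,\quad (2\varepsilon Sv\,N-pN)^b=0,\quad v(0)=v_0 \tag{25}$$
*has a unique solution with $v\in\mathbb E$ and $\nabla p\in L^2L^2$. All $Z^\alpha v$ belong to $\mathbb E$.*

*Proof.* The unknown $w=Pv$ lies in the fixed space $\mathbb V=\{w\in H^1:\nabla\cdot w=0\}$. Testing with $P^{-1}\psi$, $\psi\in\mathbb V$, gives
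$$\langle P^{-1}\partial_tw,P^{-1}\psi\rangle+2\varepsilon\langle SP^{-1}w,SP^{-1}\psi\rangle+\mathfrak b_t(w,\psi)=\langle f,P^{-1}\psi\rangle,$$
where $|\mathfrak b_t(w,\psi)|\le C\|w\|_{H^1}\|\psi\|$. The first two forms are symmetric and Lipschitz in $t$. The first is coercive on $L^2$, and the second is coercive on $\mathbb V$ modulo $L^2$. Galerkin's method, with test functions $w$ and $\partial_tw$, gives a unique $w\in H^1L^2\cap L^\infty\mathbb V$. Then (S) gives $v\in\mathbb E$ and the pressure.

Suppose $Z^\gamma v\in\mathbb E$ for $|\gamma|<k$. The flows of the $Z_i$ preserve $\mathbb V$ when $w$ is pulled back as a two-form. Take $(k+1)$-fold difference quotients along these flows and repeat the energy estimate. The commutators contain at most $k$ conormal derivatives of $\nabla w$ or of $\partial_tw$. They are bounded in $L^2\mathbb V'$, in the second case after moving one derivative to the test function. Thus $\|\nabla v\|_{k+1}\in L^2_t$.

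Since $\Delta p=D\cdot f$ and $p^b=\varepsilon c\nabla v^b$, Lemma 1 gives $\|\nabla p\|_k\in L^2_t$. As in (13), $(D_0-\varepsilon\Delta)\zeta=\nabla\cdot G+G'$, where $G,G'$ are linear in $(f,\nabla p,\nabla v)$ with spatially smooth coefficients. Since $\zeta^b=0$, the energy estimate for its difference quotients gives $\|\nabla\zeta\|_k\in L^2_t$. By (6) and (25), $Z^\gamma v\in\mathbb E$ for $|\gamma|=k$. ∎

**Lemma 6.** *Let $h_0\in H^\infty$ and $J\ge3/4$, and let $v_0$ be as in Lemma 5. Then (1) has a conormally smooth solution with $J\ge1/2$. Its time of existence depends only on $\varepsilon$ and a bound for $|h_0|_{13/2}+\|v_0\|_6+\|\nabla v_0\|_3$.*

*Proof.* We use a time delay $\delta$. Set $(h,v)=(h_0,0)$ for $t<0$, and $(\tilde h,\tilde v)(t)=(h,v)(t-\delta)$. Build $\eta$ and $D$ from $\tilde h$. Solve (25) with $f=-\tilde v\cdot D\tilde v-gD\eta$, and then solve $\partial_th+v_y^b\cdot\nabla h=v_3^b$. Each such step advances time by $\delta$.

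For $k\ge6$ put
$$e_k=1+\sup_{[0,t]}\big(|h|_{k+1/2}+\|v\|_k\big),\qquad d_k=e_k+\|\nabla(v,\tilde v)\|_k,\qquad \mathcal R=d_6+\|\nabla^2(v,\tilde v)\|_3 .$$
Assume that $J\ge1/2$ and
$$e_6+\sup\|\nabla v\|_3+\|\mathcal R\|_{L^2}\le M \quad\text{on }[0,T]. \tag{26}$$
In this proof $K$ depends on $\varepsilon$, $k$ and the stated bound on the data, and $\Lambda$ also on $M$.

By (2), $\|v\|_{3,\infty}+|v^b|_{9/2}+|\partial_th|_{9/2}\le\Lambda$. Interpolation gives $J\ge5/8$ and $|h|_{5,\infty}\le K$ for small $T$. Lemma 1, (8), (2) and (3) give
$$\|f\|_3+\|\nabla p\|_3\le\Lambda,\qquad \|\nabla f\|_3+\|\nabla^2p\|_3\le\Lambda\mathcal R,\qquad \|\nabla(v,\tilde v,p)\|_{1,\infty}\le\Lambda\mathcal R^{1/2},$$
$$\|f\|_{k-1}+\|\nabla p\|_{k-1}\le\Lambda(d_k+\mathcal R^{1/2}e_k),\qquad \|f+\partial_t\eta\,D_3v\|_k\le\Lambda\mathcal R^{1/2}d_k .$$
By interpolation, $B_k\le\mu d_k+\Lambda_\mu\mathcal R^{1/2}e_k$ for every $\mu>0$.

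Apply $Z^\alpha$, $|\alpha|\le k$, to
$$\partial_tv=D\cdot(2\varepsilon Sv-pI)+f+\partial_t\eta\,D_3v,$$
and pair with $Z^\alpha v$ as in Step 4. The boundary stress is now just $\varepsilon(Z^\alpha\sigma)N$. For $\alpha\ne0$ the commutator is $[Z^\alpha,D_j]=\mathcal C_j-(D_jZ^\alpha\eta)D_3$. By Lemma 2 and the bounds above, all errors but one are at most
$$\Lambda(B_k+\mathcal R^{1/2}e_k)(d_k+\mathcal R^{1/2}e_k).$$
The exception is
$$\int|DZ^\alpha\eta|\,|D_3Sv|\,|Z^\alpha v|\le\|DZ^\alpha\eta\|\,\|D_3Sv\|_{L^2_zL^\infty_y}\|Z^\alpha v\|_{L^\infty_zL^2_y}\le\Lambda\mathcal R\,e_k^{3/2}d_k^{1/2}.$$
Both expressions are at most $\mu d_k^2+\Lambda_\mu\mathcal R^{4/3}e_k^2$ for any $\mu>0$. The integral of $\|\nabla\tilde v\|_k^2$ is at most that of $\|\nabla v\|_k^2$. Korn's inequality, (5) and Gronwall's lemma therefore give
$$e_k(T)^2+\int_0^Td_k^2\,dt\le Ke_k(0)^2\exp(\Lambda T^{1/3}). \tag{27}$$

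Next, the analogue of (13) gives $\|(\partial_t-\varepsilon\Delta)\zeta\|_3\le\Lambda\mathcal R$, and the coefficients of $\Delta$ have three derivatives bounded by $K$. The Dirichlet energy estimate gives
$$\|\zeta\|_3^2+\int_0^T\|\nabla\zeta\|_3^2\,dt\le K+\Lambda T^{1/2}.$$
With (6) and (27) for $k=6$, this improves (26) for a large $M$ and a small $T$, both independent of $\delta$. By continuity (26) holds on that interval, and then so does (27) for every $k$.

Let $\delta\to0$. The velocities are bounded in $\mathbb E$ and the surfaces are uniformly Lipschitz in time. Local compactness gives a solution of (1), with $q=p+g\eta$. By (27) and (2), its $h$ and $f$ satisfy the hypotheses of Lemma 5. Hence it is conormally smooth. ∎

**Lemma 7.** *A conormally smooth solution with $v_0\in H^\infty$ and $\zeta(0)^b=0$ is regular.*

*Proof.* By Lemma 1, (8) and (2), all conormal derivatives of $\nabla v$ and $\nabla q$ lie in $L^\infty L^2\cap L^4L^\infty$, hence in $L^2\cap L^6$ of space-time. All conormal derivatives of $v$ are bounded. So (13), (6) and (8) give
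$$|L\zeta|\le C(|\nabla\zeta|+|\zeta|^2)+F_0,\qquad F_0\in L^2\cap L^6.$$
Apply (P) and the parabolic Sobolev embeddings three times. The exponent $r=2$ gives $\nabla\zeta\in L^{10/3}$ and $\zeta\in L^{10}$. Then $r=10/3$ gives $\nabla\zeta\in L^{10}$ and $\zeta\in L^\infty$. Finally $r=6>5$ shows that $\nabla\zeta$ is bounded and uniformly continuous. Conclude by (6). ∎

**Lemma 8.** *Data as in the Theorem are $L^2$ limits of $H^\infty$ data satisfying the same hypotheses, with $(R_0,c_0)$ replaced by $(K,c_0/2)$. The constant $K$ is independent of $\varepsilon$.*

*Proof.* Write
$$\|f\|_{\sharp}=\|f\|_m+\|\nabla f\|_{m-1},\qquad \|f\|_*=\|f\|_\infty+\|\nabla f\|_{1,\infty}+\sqrt\varepsilon\|\nabla^2f\|_\infty.$$
Since $h_0\in H^{m+1/2}$, the divergence free field $w=Pv_0$ has $\|w\|_\sharp<\infty$ and $\|w\|_*\le K$.

Mollify $h_0$ and $w$ at scale $\delta\le\sqrt\varepsilon$ with nonnegative kernels, using only downward translates of $w$. Call the results $h^\delta$ and $w^\delta$. The conditions $J\ge1$ and $\nabla\cdot w=0$ are preserved. The conormal norms are equivalent to norms built from $\lambda^j\partial_z^j\partial_y^\beta$, and $|\lambda|$ increases with depth. Hence $\|w^\delta-w\|_\sharp\to0$ and $\|w^\delta\|_*\le K$.

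It remains to restore compatibility. Take $\vartheta\in C_c^\infty(\mathbb R)$ with $\vartheta(s)=s^2/2$ near $0$. For a horizontal field $\ell(y)$ set
$$w^c=\big(\delta\,\vartheta'(z/\delta)\,\ell,\ -\delta^2\vartheta(z/\delta)\,\nabla_y\cdot\ell\big),\qquad v^\delta=(P^\delta)^{-1}(w^\delta+w^c).$$
Then $\nabla\cdot w^c=0$. The corrector changes $\zeta^b$ by $A^{-2}N\times(\ell,\ell\cdot\nabla h^\delta)$, which is an arbitrary tangent vector. So exactly one $\ell$ makes $\zeta^b=0$. It has the form
$$\ell=\big(c\nabla w^\delta+c\,\nabla^2h^\delta\,w^\delta\big)^b,\qquad c=c(\nabla h^\delta),$$
and the same expression vanishes for $(h_0,w)$. The usual mollifier bounds give
$$|\ell|_\infty\le K\delta/\sqrt\varepsilon,\qquad |\nabla^{1+j}\ell|_\infty\le K\delta^{-j},\qquad |\ell|_{m-1+j}=o(\delta^{-1/2-j})\qquad(j=0,1,2).$$
The last bound uses $h_0\in H^{m+1/2}$ and the fact that $(\nabla w^\delta)^b$ involves $w$ only in a strip of width $O(\delta)$.

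Consequently $\|w^c\|_*\le K$ and $\|w^c\|_\sharp+\|w^c\|_{W^{1,\infty}}\to0$. By (3), $\|v^\delta\|_*\le K$ and $\|v^\delta-v_0\|_\sharp\to0$. Finally, $\nabla q^E$ converges in $L^2$ by the energy estimate for its Dirichlet problem. By the bounds on $q^E$ in Lemma 3, interpolation and (2), it converges uniformly. So $a\ge c_0/2$ for small $\delta$. ∎

**Proof of existence in the Theorem.** Take the data of Lemma 8, the corresponding constant $K_*\ge Q(0)$, and $M=2K_*$.

Suppose a regular solution exists up to a time $t_1<T_M$, with $\mathcal N\le K_*$ and $J\ge3/4$. Lemmas 6 and 7 extend it by a time depending only on $\varepsilon$ and $K_*$. Proposition 4 and the continuity of $\mathcal N$ preserve both bounds, as long as the time does not exceed $T_M$. Starting from $t_1=0$, we reach $T=T_M$ in finitely many steps.

Now let $\delta\to0$. By these bounds and Lemma 3, a subsequence of $h$, $v$, $\nabla v$, and of $\eta$ with three spatial derivatives, converges locally uniformly up to the boundary. The pressures converge weak-$*$ in $L^\infty_tW^{2,\infty}_{\rm loc}$. The limit solves (1), and all the stated bounds follow by lower semicontinuity. At each time $q^E$ converges in $C^1_{\rm loc}(\overline{\mathcal S})$, by Lemma 3 and uniqueness for its Dirichlet problem. So the limit also has $a\ge c_0/4$. ∎

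## 5. Uniqueness and the inviscid limit

Consider two solutions with viscosities $\varepsilon_i\in[0,1]$, bounded $Q$, and $\Sigma\in L^2_t$. In physical variables, denote their velocities by $u^i$ and their stresses by $\mathbb T^i=2\varepsilon_iSu^i-(q^i-gx_3)I$. Put
$$\underline h=\min(h^1,h^2),\quad \Omega=\{x_3<\underline h\},\quad k_i=h^i-\underline h,\quad h=h^1-h^2,\quad u=u^1-u^2 .$$
Thus $k_1$ and $k_2$ are the positive and negative parts of $h$. Underlines denote traces on $\partial\Omega$, with $\underline N=(-\nabla\underline h,1)$, and $N^i=(-\nabla h^i,1)$. Norms of $u$ are taken on $\Omega$.

Test $\partial_tu+u^1\cdot\nabla u+u\cdot\nabla u^2=\nabla\cdot(\mathbb T^1-\mathbb T^2)$ with $u$. The boundary moves with one of the two fluids, so the flux term is at most $\int|\underline u|^3\le3\|\nabla u\|_\infty\|u\|^2$. Hence
$$\tfrac12\tfrac d{dt}\|u\|^2+2\int_\Omega(\varepsilon_1Su^1-\varepsilon_2Su^2):Su\le C\|u\|^2+\mathcal I, \tag{28}$$
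where $\mathcal I=\int(\underline{\mathbb T}^1-\underline{\mathbb T}^2)\underline N\cdot\underline u\,dy$. With $\mu_i=\int_0^1\partial_3u^i(y,\underline h+sk_i)\,ds$, the kinematic conditions give
$$\big(\partial_t+(v^1_y)^b\cdot\nabla\big)h=(\underline u+\mu_1k_1-\mu_2k_2)\cdot N^2 . \tag{29}$$

**Proof of uniqueness in the Theorem.** Let $\varepsilon_1=\varepsilon_2>0$, with equal data. Constants may now depend on $\varepsilon$. The functions $\mathbb T^i$ and $\mu_i$ are Lipschitz in space. Since $\mathbb T^iN^i=0$ on the $i$-th surface,
$$\underline{\mathbb T}^i\underline N=\mathbb T^i(y,h^i)\,(\nabla k_i,0)+O(k_i).$$
Bounded Lipschitz functions multiply $H^{1/2}$, and $|k_i|_{1/2}\le C|h|_{1/2}$. So $|\mathcal I|\le C|h|_{1/2}\|u\|_{H^1}$.

Lipschitz flows preserve $H^{1/2}$, so (29) gives $|h(t)|_{1/2}^2\le C\int_0^t\|u\|_{H^1}^2$. By (28) and Korn's inequality, the function $e(t)=\|u(t)\|^2+\int_0^t\|u\|_{H^1}^2$ satisfies $e\le C\int_0^te$. Thus $u=0$ and $h=0$. ∎

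**Proof of the Corollary.** Suppose both Taylor coefficients have a positive lower bound. Constants are now independent of the viscosities. Taylor's formula in $x_3$ and Lemma 3 give
$$\underline{\mathbb T}^i=-a^ik_iI+O\big(k_i^2+\sqrt{\varepsilon_i}\,k_i\big)+O_{L^2}(\varepsilon_i).$$
Where $k_1>0$ we have $\underline N=N^2$, so (29) reads
$$\underline u\cdot\underline N=\big(\partial_t+(v_y^1)^b\cdot\nabla\big)k_1+O(k_1).$$
The symmetric identity holds for $-\underline u\cdot\underline N$ where $k_2>0$. Since $\underline u$ is bounded in $L^2\cap L^\infty$,
$$\mathcal I\le-\frac12\frac d{dt}\sum_i\int a^ik_i^2\,dy+C(\Sigma_1+\Sigma_2)|h|_0^2+C(\varepsilon_1+\varepsilon_2).$$
The viscous integral in (28) is $O(\varepsilon_1+\varepsilon_2)$. Gronwall's lemma yields
$$\sup_{[0,T]}\big(\|u\|^2+|h|_0^2\big)\le C\big(\|u(0)\|^2+|h(0)|_0^2+\varepsilon_1+\varepsilon_2\big). \tag{30}$$

Parametrize $\Omega$ by $\underline\varphi=\min(\varphi^1,\varphi^2)$. Then $\|v^i-u^i(y,\underline\varphi)\|\le C|h|_\infty$. So (30), the uniform bounds and interpolation show that the solutions of the Theorem form a Cauchy family in the stated norms as $\varepsilon\to0$.

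The viscous terms are $O(\sqrt\varepsilon)$ in $L^\infty$, and the pressures pass to the limit as in Section 4. The limit therefore solves the Euler system, with $a\ge c_0/4$.

Finally, suppose another Euler solution in the stated class agrees with this one up to some time. By Lemma 3 its Taylor coefficient stays positive a little longer. Then (30) shows that the two solutions agree a little longer. Hence they agree on $[0,T]$. ∎
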